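\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{thmout}{Theorem}
\renewcommand{\thethmout}{\Alph{thmout}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}

\title{\textsc{Composition of quadratic forms\\ with any number of factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the $n$-linear maps under which a nonsingular quadratic form is multiplicative, for every $n$ and over every field. The case $n=2$ is the theorem of Hurwitz, and the case $n=3$ is due to McCrimmon. We prove that, after a similitude in each variable, every such map is a bracketed product in a Hurwitz algebra. We also determine when two products are equivalent: a quaternion norm carries $n!/2$ classes, and an octonion norm carries $(2n-2)!/(2\,(n-1)!)$. As applications, we list all multilinear norm-preserving harmonic morphisms, and we show that symmetric composition algebras of dimension eight have no analogue with three or more factors.
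\end{abstract}

\tableofcontents

\section{Introduction and main results}

Hurwitz~\cite{Hur} showed that a bilinear formula expressing a product of two sums of $d$ squares as a sum of $d$ squares forces $d\in\{1,2,4,8\}$. The modern form of his theorem~\cite{Kap,Jac,SV} describes the formulas themselves: over any field, they come from the multiplication of a Hurwitz algebra. McCrimmon~\cite{McC} solved the same problem for three factors. In this paper, we solve it for an arbitrary number of factors.

Let $(V_0,q_0),\dots,(V_n,q_n)$ be nonsingular quadratic spaces of the same dimension $d$ over a field $F$, with $n\geq2$. An \emph{$n$-ary composition} is a multilinear map $f\colon V_1\times\dots\times V_n\to V_0$ such that
\begin{equation}\label{eq:comp}
q_0\big(f(x_1,\dots,x_n)\big)=q_1(x_1)\cdots q_n(x_n).
\end{equation}
When the $n+1$ spaces coincide, this is an $n$-ary composition algebra. Two compositions are \emph{isotopic} if they differ by an invertible linear change of each input and of the output. The examples to keep in mind are the following.
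\begin{enumerate}[label=(\alph*)]
\item The multiplication of a Hurwitz algebra $C$, or of a symmetric composition algebra such as an Okubo algebra~\cite{KMRT}.
\item The ternary composition algebras related to vector cross products, studied by Shaw~\cite{Sha} and Elduque~\cite{Eld}.
\item The \emph{monomials} in $C$. These are the products in which each of $x_1,\dots,x_n$ occurs exactly once, in some order and with some bracketing, such as $(x_3(x_1x_4))x_2$.
\end{enumerate}
Real compositions also appear in geometry. They are harmonic morphisms~\cite{BO}, and real monomials were recently used in the study of minimal hypercones~\cite{Cui}.

Fixing all but two inputs shows that $d\in\{1,2,4,8\}$. To our knowledge, no classification beyond this restriction was available for $n\geq4$. Our first result says that list (c) is complete.

\begin{thmout}\label{thm:A}
Every $n$-ary composition over any field is isotopic to a monomial in a Hurwitz algebra $C$. The algebra $C$ is unique up to isomorphism.
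\end{thmout}

Over the real numbers, this has the following consequence.

\begin{cor*}
The multilinear norm-preserving harmonic morphisms with $n\geq 2$ factors are exactly the monomials in $\R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$, up to orthogonal changes of the inputs and of the output.
\end{cor*}

Next, we remove the repetitions from the list. The \emph{mirror image} of a monomial is obtained by reading it backwards, brackets included.

\begin{thmout}\label{thm:B}
Let $C$ be a Hurwitz algebra of dimension $d$, and consider monomials in $n\geq2$ variables.
\begin{enumerate}[label=(\roman*)]
\item If $d\leq2$, all monomials are isotopic.
\item If $d=4$, two monomials are isotopic if and only if their variables occur in the same order or in opposite orders.
\item If $d=8$, two monomials are isotopic if and only if they are equal or are mirror images.
\end{enumerate}
Hence the number of isotopy classes attached to $C$ is, respectively,
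\[
1,\qquad \frac{n!}{2},\qquad \frac{(2n-2)!}{2\,(n-1)!}.
\]
\end{thmout}

For $n=3$ these are McCrimmon's numbers $1$, $3$ and $6$. For $n=4$ they are $1$, $12$ and $60$.

A binary composition algebra is called symmetric when the form $\langle x_0,x_1x_2\rangle$ is invariant under cyclic permutations. Such algebras exist in dimension eight. The invariants behind Theorem~\ref{thm:B} show that this is special to two factors.

\begin{cor*}
If $d=8$ and $n\geq3$, there is no $n$-ary composition algebra for which $\langle x_0,f(x_1,\dots,x_n)\rangle$ is invariant under cyclic permutations of its $n+1$ arguments.
\end{cor*}

Theorem~\ref{thm:A} follows by induction from the next statement, which is the core of the paper.

\begin{thmout}\label{thm:C}
Let $f$ be an $n$-ary composition with $n\geq3$. There are indices $1\leq a<b\leq n$, a quadratic space $P$, a binary composition $m\colon V_a\times V_b\to P$ and an $(n-1)$-ary composition $g$ such that
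\[
f(x_1,\dots,x_n)=g\big(m(x_a,x_b),(x_k)_{k\neq a,b}\big).
\]
\end{thmout}

We treat the output as one more input. McCrimmon's theorem then divides any four of the $n+1$ indices into two pairs, and the difficulty is to make these divisions compatible. This is not a formal matter: in the parallel theory of $n$-ary quasigroups, an irreducible $4$-ary operation can have only reducible ternary retracts~\cite{Kro,KP}. The new ingredient is Proposition~\ref{prop:five}. It shows that the divisions satisfy the substitution rule of Bandelt and Dress~\cite{BD} for quartets in a tree. A failure of the rule would give a pencil of matrices of rank $d$ whose row spaces and column spaces both move by more than $d/2$ dimensions. Such a pencil is excluded by an observation going back to Flanders~\cite{Fla}.

\begin{rem}
We always assume that polar forms are nondegenerate, so the purely inseparable compositions of characteristic $2$ are not covered. We use McCrimmon's theorem and do not reprove it.
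\end{rem}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation, states the results that we quote, and extracts a numerical invariant from the ternary case. Section~\ref{sec:split} proves Theorems~\ref{thm:C} and~\ref{thm:A}. Section~\ref{sec:classes} proves Theorem~\ref{thm:B} and the two corollaries. Two elementary computations are postponed to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

A \emph{quadratic space} is a nonzero finite-dimensional vector space with a quadratic form $q$ whose polar form $\langle x,y\rangle=q(x+y)-q(x)-q(y)$ is nondegenerate. A vector $x$ is \emph{anisotropic} if $q(x)\neq0$. A \emph{similitude} is a linear bijection that multiplies the quadratic form by a nonzero constant.

Both sides of \eqref{eq:comp} are quadratic forms in each $x_i$ separately, and a quadratic form is determined by its values. So \eqref{eq:comp} is a polynomial identity, and it survives field extensions. If all inputs but $x_j$ are fixed at anisotropic vectors, the resulting map $V_j\to V_0$ is a similitude.

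\begin{defn*}
Two $n$-ary compositions $f,f'$ are \emph{isotopic} if there are linear bijections $g_i\colon V_i\to V_i'$ such that
\[
f'(g_1x_1,\dots,g_nx_n)=g_0f(x_1,\dots,x_n).
\]
\end{defn*}

\begin{lem}\label{lem:simil}
The maps $g_i$ in an isotopy are similitudes.
\end{lem}
\begin{proof}
The square of the determinant of $x_1\mapsto f(x_1,\dots,x_n)$ is a nonzero constant times $\prod_{i\geq2}q_i(x_i)^d$, and the same holds for $f'$. Thus $\prod_{i\geq2}(q_i'\circ g_i)^d$ is proportional to $\prod_{i\geq2}q_i^d$. By unique factorization, $q_i'\circ g_i$ is proportional to $q_i$ for $i\geq2$. Using $x_2$ in place of $x_1$ gives the case $i=1$. The case $i=0$ follows from \eqref{eq:comp}, since $f$ is onto.
\end{proof}

Put $I=\{0,\dots,n\}$. The \emph{tensor} of $f$ is the multilinear form
\[
\Phi(x_0,\dots,x_n)=\langle x_0,f(x_1,\dots,x_n)\rangle .
\]
We call such forms \emph{composition tensors}. Isotopies correspond to linear changes in the arguments of $\Phi$. Any index can serve as the output.

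\begin{lem}\label{lem:sym}
For $j\in I$, define $f_j\colon\prod_{i\neq j}V_i\to V_j$ by $\langle x_j,f_j((x_i)_{i\neq j})\rangle=\Phi(x_0,\dots,x_n)$. Then $f_j$ is a composition.
\end{lem}
\begin{proof}
We may assume that $j\neq0$ and that $F$ is algebraically closed. Fix anisotropic $x_i$ for $i\neq0,j$, and set $\mu=\prod_{i\neq0,j}q_i(x_i)$. Then $f$ gives a similitude $T\colon V_j\to V_0$ with multiplier $\mu$, and $f_j$ gives its adjoint $T^*=\mu T^{-1}$. Hence $q_j(T^*x_0)=\mu\,q_0(x_0)$. The identity extends to all $x_i$ by Zariski density.
\end{proof}

A \emph{Hurwitz algebra} is a unital algebra $C$ with a nonsingular quadratic form $N$ such that $N(xy)=N(x)N(y)$. We write $t(x)=\langle x,1\rangle$ and $\bar x=t(x)-x$. We use the standard identities~\cite[Chapter 1]{SV}
\begin{gather*}
\overline{xy}=\bar y\,\bar x,\qquad (xy)\bar y=N(y)x,\qquad \langle xy,z\rangle=\langle x,z\bar y\rangle=\langle y,\bar xz\rangle,\\
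\langle x,y\rangle=t(\bar xy),\qquad t(xy)=t(yx),\qquad t((xy)z)=t(x(yz)).
\end{gather*}
Conjugating all inputs and the output shows that a monomial is isotopic to its mirror image.

\subsection{Results on two and three factors}

The first theorem collects classical facts.

\begin{thm}[\cite{Kap,Jac,SV,KMRT}]\label{thm:classical}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every binary composition is isotopic to the multiplication of a Hurwitz algebra.
\item A Hurwitz algebra has dimension $d\in\{1,2,4,8\}$. It is commutative if and only if $d\leq2$, and associative if and only if $d\leq4$. Hurwitz algebras with similar norms are isomorphic.
\item For every similitude $\gamma$ of a Hurwitz algebra $C$, there are linear bijections $\alpha,\beta$ of $C$ such that either $\gamma(xy)=\alpha(x)\beta(y)$ for all $x,y$, or $\gamma(xy)=\alpha(y)\beta(x)$ for all $x,y$.
\end{enumerate}
\end{thm}

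Part (i) is Kaplansky's trick. Choose anisotropic $p_1,p_2$, and put $R=f(\cdot,p_2)$ and $L=f(p_1,\cdot)$. Then $x\cdot y=f(R^{-1}x,L^{-1}y)$ is a Hurwitz product on $V_0$ with unit $f(p_1,p_2)$. For $d=8$, part (iii) is the principle of triality~\cite[Theorem 3.2.1]{SV}. For $d\leq4$, it holds because every similitude has the form $x\mapsto axb$ or $x\mapsto a\bar xb$.

\begin{thm}[McCrimmon~\cite{McC}]\label{thm:McC}
Let $(V,q)$ be a quadratic space over a field of any characteristic. Every ternary composition $V\times V\times V\to V$ is isotopic to $(xy)z$ or to $x(yz)$ in a Hurwitz algebra, where $(x,y,z)$ is a permutation of $(x_1,x_2,x_3)$.
\end{thm}

\subsection{An invariant of four indices}\label{subsec:eps}

From here until Subsection~\ref{subsec:descent}, the field $F$ is algebraically closed and $\Phi$ is a composition tensor with $n\geq3$. All quadratic spaces of dimension $d$ are then isometric, so Theorem~\ref{thm:McC} applies to every ternary composition.

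Let $U_i\subset V_i$ be the set of anisotropic vectors, and let $U=\prod_{i\in I}U_i$. This is an irreducible variety. Given $p\in U$, we may \emph{freeze} some of the arguments $x_i$ of $\Phi$ at $p_i$. If at least three arguments remain, Lemma~\ref{lem:sym} shows that the result is a nonzero multiple of a composition tensor.

For distinct $a,b,c\in I$ and $p\in U$, freeze all arguments other than $x_a,x_b,x_c$. As $x_c$ runs over $V_c$, the resulting bilinear forms in $(x_a,x_b)$ fill out a subspace
\[
E^c_{ab}(p)\subset (V_a\otimes V_b)^*.
\]
It does not depend on $p_a,p_b,p_c$. It has dimension $d$, because freezing $x_a$ as well leaves a perfect pairing between $V_b$ and $V_c$.

Let $k$ be a fourth index. For $u\in U_k$, let $p^u$ be the point obtained from $p$ by replacing $p_k$ with $u$.

\begin{defn*}
We set
\[
\eps_p(ab;c,k)=\min_{w,u\in U_k}\dim\big(E^c_{ab}(p^w)\cap E^c_{ab}(p^u)\big),\qquad
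\eps(ab;c,k)=\min_{p\in U}\eps_p(ab;c,k).
\]
\end{defn*}

The number $\eps_p$ depends only on the tensor with four arguments obtained by freezing the others at $p$. The dimension of the intersection is upper semicontinuous in $(p,w,u)$. It therefore equals $\eps(ab;c,k)$ on a dense open subset of $U\times U_k\times U_k$. In particular, $\eps_p=\eps$ for all $p$ in a dense open subset of $U$. By Lemma~\ref{lem:simil}, $\eps$ is an isotopy invariant.

\begin{prop}\label{prop:four}
Let $\Psi$ be a composition tensor with four arguments. The indices can be numbered $1,2,3,4$ so that, after linear changes of the arguments,
\begin{equation}\label{eq:normal}
\Psi=\langle x_1x_2,\,x_4x_3\rangle
\end{equation}
in a Hurwitz algebra $C$. For any numbering with this property, $\eps(ab;c,k)$ is given by the following table, according to the partition $\{a,b\},\{c,k\}$.
\[
\begin{array}{c|ccc}
 & d\leq2 & d=4 & d=8\\ \hline
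\{1,2\},\{3,4\} & d & 4 & 8\\
\{1,4\},\{2,3\} & d & 4 & 1\text{ or }2\\
\{1,3\},\{2,4\} & d & 0 & 0
\end{array}
\]
\end{prop}
\begin{proof}
By Theorem~\ref{thm:McC}, passing to the mirror image if needed, $\Psi$ is isotopic to $\langle (x_1x_2)x_3,x_4\rangle=\langle x_1x_2,x_4\bar x_3\rangle$ for a suitable numbering. Replacing $x_3$ with $\bar x_3$ gives \eqref{eq:normal}.

The form \eqref{eq:normal} is invariant under the permutation $(14)(23)$. Up to conjugating all arguments, it is also invariant under $(12)(34)$. These permutations preserve each of the three partitions and generate a transitive group. We may thus assume that $c=2$. Write $E(w)$ for the subspace $E^c_{ab}$ obtained when $x_k=w$.

If $k=1$, then $E(w)$ consists of the forms $\langle wz,x_4x_3\rangle$ with $z\in C$. This does not depend on the invertible element $w$, so $\eps=d$.

If $k=3$, then $\langle x_1z,x_4w\rangle=\langle (x_1z)\bar w,x_4\rangle$. We identify $E(w)$ with the space of maps $y\mapsto(yz)\bar w$, where $z\in C$. When $C$ is associative, this does not depend on $w$. Suppose that $d=8$. Taking $z=w/N(w)$ shows that every $E(w)$ contains the identity map, so $\eps\geq1$. Let $v$ be the element of Lemma~\ref{lem:peirce}. If $y\mapsto(yz)v$ lies in $E(1)$, then it equals $y\mapsto y(zv)$, as we see by taking $y=1$. Lemma~\ref{lem:peirce}(i) gives $\dim(E(1)\cap E(\bar v))\leq2$.

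If $k=4$, then $\langle x_1z,wx_3\rangle=\langle\bar w(x_1z),x_3\rangle$. We identify $E(w)$ with the space of maps $y\mapsto\bar w(yz)$. When $d\leq2$, this does not depend on $w$. Suppose that $d\geq4$. If $y\mapsto v(yz)$ lies in $E(1)$, then it equals $y\mapsto y(vz)$. Lemma~\ref{lem:peirce}(ii) gives $E(1)\cap E(\bar v)=0$.
\end{proof}

\section{Splitting properties of compositions}\label{sec:split}

We first record how groups of four indices divide into pairs, and then compare these divisions on groups of five. This produces the pair $\{a,b\}$ of Theorem~\ref{thm:C}.

\subsection{Four indices}

Let $a,b,c,k$ be distinct. Freezing the other arguments at $p\in U$ gives a bilinear form on $(V_a\otimes V_b)\times(V_c\otimes V_k)$. Its row space, which lies in $(V_a\otimes V_b)^*$, contains $E^c_{ab}(p)$. So its rank is at least $d$.

\begin{defn*}
We write $ab|ck$ if this rank equals $d$ for every $p\in U$.
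\end{defn*}

This condition depends only on the partition $\{a,b\},\{c,k\}$.

\begin{lem}\label{lem:equiv}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $ab|ck$;
\item $E^c_{ab}(p)=E^k_{ab}(p)$ for all $p\in U$;
\item $E^c_{ab}(p)$ does not depend on $p_k$, that is, $\eps(ab;c,k)=d$.
\end{enumerate}
Consequently, for fixed $\{a,b\}$, the relation ``$c=k$ or $ab|ck$'' is an equivalence relation on $I\setminus\{a,b\}$.
\end{lem}
\begin{proof}
The row space contains the $d$-dimensional spaces $E^c_{ab}(p)$ and $E^k_{ab}(p)$, so (i) implies (ii). The space $E^k_{ab}(p)$ does not involve $p_k$, so (ii) implies (iii). Finally, $U_k$ spans $V_k$. The row space is thus the sum of the spaces $E^c_{ab}(p^w)$ over $w\in U_k$, and (iii) implies (i). Transitivity follows from (ii).
\end{proof}

\begin{cor}\label{cor:gap}
Let $a,b,c,k$ be distinct.
\begin{enumerate}[label=(\roman*)]
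\item At least one of $ab|ck$, $ac|bk$ and $ak|bc$ holds. If $d=8$, exactly one holds.
\item If $ab|ck$ does not hold, then $\eps(ab;c,k)<d/2$.
\end{enumerate}
\end{cor}
\begin{proof}
Choose $p$ so that $\eps_p=\eps$ for every ordering of the four indices. Apply Proposition~\ref{prop:four} to the tensor frozen at $p$, and use Lemma~\ref{lem:equiv}.
\end{proof}

\subsection{Five indices}

The gap in Corollary~\ref{cor:gap}(ii) is what makes the divisions compatible.

\begin{prop}\label{prop:five}
Let $a,b,c,e,k$ be distinct, and suppose that $ab|ce$. Then $ab|ck$ or $ak|ce$.
\end{prop}
\begin{proof}
Suppose that neither holds. By Corollary~\ref{cor:gap}(ii), both $\eps(ab;c,k)$ and $\eps(ce;a,k)$ are less than $d/2$. Two dense open subsets of $U\times U_k\times U_k$ intersect, so there is a triple $(p,w,u)$ with
\begin{equation}\label{eq:small}
\dim\big(E^c_{ab}(p^w)\cap E^c_{ab}(p^u)\big)<\frac d2,\qquad
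\dim\big(E^a_{ce}(p^w)\cap E^a_{ce}(p^u)\big)<\frac d2 .
\end{equation}

For $v\in V_k$, set $x_k=v$ and freeze at $p$ all arguments outside $\{a,b,c,e,k\}$. This gives a linear map
\[
T(v)\colon V_a\otimes V_b\longrightarrow(V_c\otimes V_e)^*
\]
that depends linearly on $v$. Since $ab|ce$, it has rank $d$ when $v$ is anisotropic. By density, it has rank at most $d$ for every $v$.

For anisotropic $v$, the row space of $T(v)$ contains $E^c_{ab}(p^v)$, and its column space contains $E^a_{ce}(p^v)$. All these spaces have dimension $d$, so both inclusions are equalities. Now apply Lemma~\ref{lem:pencil} to $T(w)$ and $T(u)$. It says that the two dimensions in \eqref{eq:small} add up to at least $d$, which is a contradiction.
\end{proof}

\subsection{An inseparable pair of inputs}

We now find two inputs that enter $\Phi$ only through a $d$-dimensional quotient of their tensor product.

\begin{prop}\label{prop:pair}
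There are distinct $a,b\in I\setminus\{0\}$ such that $ab|ck$ for all distinct $c,k\in I\setminus\{a,b\}$. For such a pair, the bilinear forms in $(x_a,x_b)$ obtained from $\Phi$ by fixing the other arguments arbitrarily span a space of dimension $d$.
\end{prop}
\begin{proof}
For distinct $a,b\neq0$, let $K_{ab}\subset I\setminus\{a,b\}$ be the class of $0$ for the equivalence relation of Lemma~\ref{lem:equiv}. Choose $\{a,b\}$ so that $K_{ab}$ is as large as possible. Suppose that some index $k$ lies outside $K_{ab}\cup\{a,b\}$. Then $k\neq0$, and $ab|0k$ fails.

Let $e\in K_{ab}\setminus\{0\}$, so that $ab|0e$. Proposition~\ref{prop:five} with $c=0$ gives $ak|0e$. Exchanging $a$ and $b$ gives $bk|0e$. Hence $K_{ab}$ is contained in both $K_{ak}$ and $K_{bk}$.

Apply Corollary~\ref{cor:gap}(i) to $\{a,b,k,0\}$. Since $ab|0k$ fails, we have $ak|0b$ or $bk|0a$. In the first case, $K_{ak}\supset K_{ab}\cup\{b\}$. In the second, $K_{bk}\supset K_{ab}\cup\{a\}$. Both contradict maximality. Thus $K_{ab}=I\setminus\{a,b\}$, which proves the first claim.

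By Lemma~\ref{lem:equiv}, the space $E^c_{ab}(p)$ is now independent of $c$ and of each coordinate of $p$. This single $d$-dimensional space contains the forms obtained by fixing the other arguments at anisotropic vectors. By multilinearity, it contains the forms obtained by fixing them at arbitrary vectors.
\end{proof}

\subsection{Factorization over the ground field}\label{subsec:descent}

We return to an arbitrary field $F$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Proposition~\ref{prop:pair} over an algebraic closure of $F$, and let $\{a,b\}$ be the resulting pair. Consider the linear map that sends $x_a\otimes x_b$ to $f$, viewed as a multilinear function of the remaining inputs. Ranks are unchanged by field extension, so this map has rank $d$ over $F$. Let $P$ be the quotient of $V_a\otimes V_b$ by its kernel, and let $m(x_a,x_b)\in P$ be the class of $x_a\otimes x_b$. Then
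\[
f(x_1,\dots,x_n)=g\big(m(x_a,x_b),(x_k)_{k\neq a,b}\big)
\]
for a multilinear map $g$.

Choose anisotropic vectors $p_k\in V_k$ for the inputs $k\neq a,b$, and set $\mu=\prod_k q_k(p_k)$. The map $h=g(\cdot,(p_k))\colon P\to V_0$ is onto. Since $\dim P=d$, it is bijective. Give $P$ the nonsingular form $q_P=\mu^{-1}q_0\circ h$. By \eqref{eq:comp},
\[
q_P(m(x_a,x_b))=q_a(x_a)q_b(x_b),
\]
so $m$ is a composition. In particular, every $y\in P$ equals $m(x_a,x_b)$ for some $x_a,x_b$. Using \eqref{eq:comp} again, we get
\[
q_0\big(g(y,(x_k))\big)=q_P(y)\prod_{k\neq a,b}q_k(x_k),
\]
so $g$ is a composition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use induction on $n$. The case $n=2$ is Theorem~\ref{thm:classical}(i). For $n\geq3$, factor $f$ as in Theorem~\ref{thm:C}. By induction, $g$ is isotopic to a monomial $W(y,(x_k))$ in a Hurwitz algebra $C$, and $m$ is isotopic to the multiplication of a Hurwitz algebra $C'$. By Lemma~\ref{lem:simil}, the norms of $C$ and $C'$ are both similar to $q_P$. We may therefore take $C'=C$.

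The two isotopies identify $P$ with $C$ in two ways, which differ by a similitude $\gamma$ of $C$. Thus $f$ is isotopic to $W(\gamma(x_ax_b),(x_k))$. By Theorem~\ref{thm:classical}(iii), this is isotopic to $W(x_ax_b,(x_k))$ or to $W(x_bx_a,(x_k))$. Both are monomials.

Finally, the norm of $C$ is similar to $q_0$. This determines $C$ by Theorem~\ref{thm:classical}(ii).
\end{proof}

\section{Isotopy classes and their symmetries}\label{sec:classes}

We compute $\eps$ on monomials. This gives Theorem~\ref{thm:B}, and then the two corollaries of the introduction.

\subsection{Distinguishing monomials}

Given a monomial $W$, place the indices on a circle: first $0$, and then the inputs in the order in which they occur in $W$. Each pair of indices determines a chord.

\begin{prop}\label{prop:monomial}
Let $W$ be a monomial in $n\geq3$ variables in a Hurwitz algebra of dimension $d\geq4$ over an algebraically closed field.
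\begin{enumerate}[label=(\roman*)]
\item We have $\eps(ab;c,k)=0$ if and only if the chords $ab$ and $ck$ cross.
\item Suppose that $d=8$, and let $i,j,k$ be distinct inputs. Then $ij|k0$ if and only if $x_i$ and $x_j$ are multiplied first in the monomial obtained from $W$ by deleting all variables other than $x_i,x_j,x_k$.
\end{enumerate}
\end{prop}
\begin{proof}
After conjugating $x_0$, the tensor of $W$ is $t(x_0W)$. Choose four indices, and freeze the others at $p=(1,\dots,1)$. The trace is symmetric and associative, so the frozen tensor is
\[
t\big((y_1y_2)(y_3y_4)\big)=\langle y_1y_2,\,\bar y_4\bar y_3\rangle,
\]
where $y_1,\dots,y_4$ are the four remaining arguments, listed in circular order from a suitable starting point. If the four indices are $i,j,k,0$, and $x_i,x_j$ are multiplied first, the partition $\{1,2\},\{3,4\}$ is $\{i,j\},\{k,0\}$.

Proposition~\ref{prop:four} now gives both claims with $\eps_p$ in place of $\eps$. It remains to compare $\eps_p$ with $\eps$. Choose an ordering $(ab;c,k)$ for each of the three partitions. We have $\eps\leq\eps_p$ for each. Moreover, the three values of $\eps$ are attained at a common point of $U$, so they also form a column of the table, in some order.

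That column has exactly one zero. Hence $\eps$ vanishes exactly for the partition where $\eps_p$ does. If $d=8$, the column has exactly one entry equal to $8$. Hence $\eps=8$ exactly for the partition where $\eps_p=8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The stated conditions are sufficient, by commutativity and associativity where they hold, and because mirror images are isotopic. For $n=2$ there is nothing more to prove.

Suppose that $n\geq3$ and $d\geq4$, and let $W,W'$ be isotopic monomials. They remain isotopic over an algebraic closure, so they have the same invariants $\eps$. The variable $x_j$ lies between $x_i$ and $x_k$ if and only if the chords $0j$ and $ik$ cross. By Proposition~\ref{prop:monomial}(i), $W$ and $W'$ have the same betweenness relation. Their variables therefore occur in the same order or in opposite orders. This proves (ii).

Now let $d=8$. Replacing $W'$ with its mirror image if needed, we may assume that the orders agree. We claim that a set $S$ of at least two inputs is the set of variables of a subproduct of $W$ if and only if $ij|k0$ for all distinct $i,j\in S$ and all inputs $k\notin S$.

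If $S$ comes from a subproduct, this is Proposition~\ref{prop:monomial}(ii). Otherwise, let $W_1W_2$ be the smallest subproduct containing the variables of $S$. Both factors contain variables of $S$, and one of them also contains some $x_k$ with $k\notin S$. Choose $i\in S$ in that factor and $j\in S$ in the other. Then $x_i$ and $x_k$ are multiplied first, so $ij|k0$ fails. This proves the claim. Hence $W$ and $W'$ have the same subproducts, and $W=W'$.

There are $n!$ orders and $\frac1n\binom{2n-2}{n-1}$ bracketings, giving $(2n-2)!/(n-1)!$ monomials. Reversal fixes no order when $n\geq2$. The counts follow.
\end{proof}

\subsection{Cyclic symmetry}

We prove a slightly stronger form of the second corollary, in which the symmetry is only required up to isotopy.

\begin{cor}\label{cor:cyclic}
Let $\Phi$ be a composition tensor with $d=8$ and $n\geq3$, and let $\tau$ be an $(n+1)$-cycle on $I$. Then $\Phi$ is not isotopic to the tensor obtained by permuting its arguments by $\tau$.
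\end{cor}
\begin{proof}
We may assume that $F$ is algebraically closed and, by Theorem~\ref{thm:A}, that $\Phi$ is the tensor of a monomial. If the two tensors were isotopic, $\tau$ would preserve $\eps$. By Proposition~\ref{prop:monomial}(i), it would preserve the crossing of chords.

Two indices are neighbours on the circle exactly when their chord crosses no other chord. So $\tau$ is a symmetry of the $(n+1)$-gon. Having order $n+1\geq4$, it generates the group of rotations.

Let $\{a,b\}$ be a pair as in Proposition~\ref{prop:pair}. Its chord crosses no other, so $a$ and $b$ are neighbours. Let $c$ be the other neighbour of $b$. A power of $\tau$ takes $\{a,b\}$ to $\{b,c\}$. For any fourth index $k$, we then have both $ab|ck$ and $bc|ak$. This contradicts Corollary~\ref{cor:gap}(i).
\end{proof}

\subsection{Harmonic morphisms}

A multilinear map $f\colon\R^{d_1}\times\dots\times\R^{d_n}\to\R^d$, with all $d_i\geq1$, is \emph{norm-preserving} if $|f(x_1,\dots,x_n)|=|x_1|\cdots|x_n|$. Its components are harmonic. By the theorem of Fuglede and Ishihara (see~\cite{BW}), it is a harmonic morphism if and only if $df\,(df)^t$ is a scalar matrix at every point.

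\begin{cor}
Let $n\geq2$. A multilinear norm-preserving map $f$ is a harmonic morphism if and only if
\[
f(x_1,\dots,x_n)=g_0\,W(g_1x_1,\dots,g_nx_n),
\]
where $W$ is a monomial in $\R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$ and the $g_i$ are linear isometries onto or from that algebra. The classes of such maps under orthogonal changes of variables are those of Theorem~\ref{thm:B}.
\end{cor}
\begin{proof}
The first step, that all dimensions agree, is known from Baird and Ou~\cite{BO}; we recall the argument. Let $T_i$ be the partial differential of $f$ in $x_i$, so that $df\,(df)^t=\sum_iT_iT_i^t$. Take $x_i=0$ and the other inputs nonzero. Then $T_j=0$ for $j\neq i$, while $T_i$ is injective. If $T_iT_i^t$ is scalar, it follows that $d_i=d$. Conversely, if all $d_i$ equal $d$, then each $T_iT_i^t$ is scalar at every point.

So the harmonic morphisms in question are the compositions of Euclidean spaces. Apply Theorem~\ref{thm:A}. The norm of $C$ is similar to a positive definite form and takes the value $1$, so $C$ is $\R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$. A similitude of Euclidean spaces is a positive multiple of an isometry. In an isotopy between norm-preserving maps, these multiples cancel. Both claims now follow from Lemma~\ref{lem:simil}.
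\end{proof}

\appendix
\renewcommand{\thesection}{\Alph{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}
\section{Two computations in linear algebra}

The lemmas below do not depend on the rest of the paper. In both, $F$ is algebraically closed.

\subsection{Pencils of bounded rank}

The block computation in the next proof is that of Flanders~\cite{Fla}.

\begin{lem}\label{lem:pencil}
Let $T_0,T_1$ be matrices of the same size and of rank $d$. Suppose that $T_0+sT_1$ has rank at most $d$ for all $s\in F$. Then
\[
\dim(\row T_0\cap\row T_1)+\dim(\col T_0\cap\col T_1)\geq d .
\]
\end{lem}
\begin{proof}
Choose bases in which
\[
T_0=\begin{pmatrix}I_d&0\\0&0\end{pmatrix},\qquad T_1=\begin{pmatrix}A&B\\B'&D\end{pmatrix}.
\]
Whenever $I_d+sA$ is invertible, the rank condition forces the Schur complement
\[
sD-s^2B'(I_d+sA)^{-1}B
\]
to vanish. It therefore vanishes as a rational function of $s$. Expanding at $s=0$ gives $D=0$ and $B'B=0$. Hence $\rk B+\rk B'\leq d$.

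Since $D=0$, the image of $\row T_1$ modulo $\row T_0$ has dimension $\rk B$. Thus $\dim(\row T_0\cap\row T_1)=d-\rk B$. In the same way, $\dim(\col T_0\cap\col T_1)=d-\rk B'$. Adding these equalities proves the lemma.
\end{proof}

\subsection{Split Hurwitz algebras}

A Hurwitz algebra $C$ of dimension $4$ or $8$ over $F$ is the algebra of $2\times2$ matrices or Zorn's algebra of vector matrices~\cite[Section 1.8]{SV}. It has orthogonal idempotents $e_1,e_2$ with $e_1+e_2=1$, and a decomposition
\[
C=Fe_1\oplus Fe_2\oplus C_{12}\oplus C_{21}
\]
with the following properties, where $\{i,j\}=\{1,2\}$.
\begin{enumerate}[label=(\alph*)]
\item For $x\in C_{ij}$, we have $e_ix=x=xe_j$ and $e_jx=0=xe_i$.
\item The product $C_{ij}\times C_{ji}\to Fe_i$ is a perfect pairing.
\item We have $C_{ij}C_{ij}\subset C_{ji}$. This product is zero if $d=4$. If $d=8$, it is the cross product on $F^3$, up to sign.
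\end{enumerate}

\begin{lem}\label{lem:peirce}
Let $v=\alpha e_1+\beta e_2$, where $\alpha,\beta\in F$ are distinct and nonzero, so that $N(v)=\alpha\beta\neq0$. Let $z\in C$.
\begin{enumerate}[label=(\roman*)]
\item If $d=8$ and $(yz)v=y(zv)$ for all $y\in C$, then $z\in Fe_1\oplus Fe_2$.
\item If $d\in\{4,8\}$ and $v(yz)=y(vz)$ for all $y\in C$, then $z=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Both identities are linear in $v$ and hold for $v=1$. So they hold with $e_1$ or $e_2$ in place of $v$. Write $z=\lambda_1e_1+\lambda_2e_2+z_{12}+z_{21}$, and take $y\in C_{12}$. Then
\[
yz=\lambda_2y+yz_{12}+yz_{21},
\]
and the three terms lie in $C_{12}$, $C_{21}$ and $Fe_1$, respectively.

For (i), we have $(yz)e_1=yz_{12}+yz_{21}$ and $y(ze_1)=yz_{21}$. Hence $yz_{12}=0$ for all $y\in C_{12}$, and $z_{12}=0$ by (c). Exchanging the indices $1$ and $2$ gives $z_{21}=0$.

For (ii), we have $e_1(yz)=\lambda_2y+yz_{21}$ and $y(e_1z)=yz_{12}$. Comparing components gives $\lambda_2=0$ and $yz_{21}=0$ for all $y\in C_{12}$. Thus $z_{21}=0$ by (b). Exchanging the indices gives $\lambda_1=0$ and $z_{12}=0$.
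\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[BD86]{BD} H.-J. Bandelt and A. Dress, Reconstructing the shape of a tree from observed dissimilarity data, \emph{Adv. in Appl. Math.} 7 (1986), 309--343.

\bibitem[BO97]{BO} P. Baird and Y.-L. Ou, Harmonic maps and morphisms from multilinear norm-preserving mappings, \emph{Internat. J. Math.} 8 (1997), 187--211.

\bibitem[BW03]{BW} P. Baird and J. C. Wood, \emph{Harmonic morphisms between Riemannian manifolds}, Oxford University Press, 2003.

\bibitem[Cui26]{Cui} H. Cui, Laplacian algebras and subcalibrations for minimal hypercones, arXiv:2609.17217.

\bibitem[Eld96]{Eld} A. Elduque, On a class of ternary composition algebras, \emph{J. Korean Math. Soc.} 33 (1996), 183--203.

\bibitem[Fla62]{Fla} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem[Hur98]{Hur} A. Hurwitz, \"Uber die Composition der quadratischen Formen von beliebig vielen Variablen, \emph{Nachr. Ges. Wiss. G\"ottingen} (1898), 309--316.

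\bibitem[Jac58]{Jac} N. Jacobson, Composition algebras and their automorphisms, \emph{Rend. Circ. Mat. Palermo (2)} 7 (1958), 55--80.

\bibitem[Kap53]{Kap} I. Kaplansky, Infinite-dimensional quadratic forms admitting composition, \emph{Proc. Amer. Math. Soc.} 4 (1953), 956--960.

\bibitem[KMRT98]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, AMS Colloquium Publications 44, 1998.

\bibitem[KP11]{KP} D. S. Krotov and V. N. Potapov, On connection between reducibility of an $n$-ary quasigroup and that of its retracts, \emph{Discrete Math.} 311 (2011), 58--66.

\bibitem[Kro08]{Kro} D. S. Krotov, On irreducible $n$-ary quasigroups with reducible retracts, \emph{European J. Combin.} 29 (2008), 507--513.

\bibitem[McC83]{McC} K. McCrimmon, Quadratic forms permitting triple composition, \emph{Trans. Amer. Math. Soc.} 275 (1983), 107--130.

\bibitem[Sha90]{Sha} R. Shaw, Ternary composition algebras I, II, \emph{Proc. Roy. Soc. London Ser. A} 431 (1990).

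\bibitem[SV00]{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\end{thebibliography}

\end{document}
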